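\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[$q$-Racah Connections and Discrete Painlev\'e Equations]
{\MakeLowercase{$q$}-Racah connections and the
\MakeLowercase{$q$}-P$\left(E_7^{(1)}/A_1^{(1)}\right)$ equation: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Painlev\'e equations, symmetric $q$-difference equations, isomonodromic transformations}
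\subjclass[2020]{34M55, 34M56, 39A13}

\begin{abstract}
Dzhamay and Knizel showed that a modification of the symmetric $q$-connections that come from the $q$-Racah
ensemble is governed by the $q$-P$\left(E_7^{(1)}/A_1^{(1)}\right)$ equation. We give an elementary and
self-contained proof of their theorem. The Painlev\'e coordinates turn out to be zeros of two row vectors fixed by
the connection, and each evolution equation is the ratio of two $2\times2$ determinants that have a vanishing entry.
\end{abstract}

\maketitle

\section{Introduction}

Gap probabilities of many discrete orthogonal polynomial ensembles satisfy discrete Painlev\'e equations. This was
found by Borodin and Boyarchenko \cite{BB}. Arinkin and Borodin \cite{AB} interpreted such equations as maps between
moduli spaces of difference connections, and Knizel \cite{K} carried their approach over to $q$-connections. The
$q$-Racah ensemble was treated by Dzhamay and Knizel \cite{DK}. It leads to connections with an involutive symmetry,
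and the main theorem of \cite{DK} identifies a modification of these connections with the standard
$q$-P$\left(E_7^{(1)}/A_1^{(1)}\right)$ equation \cite{GR,KNY}.

The proof in \cite{DK} relies on Sakai's theory \cite{S}. It resolves the base points of a parameterization of the
moduli space, matches two Picard lattices, computes the period map, and conjugates one translation in
$W(E_7^{(1)})$ into another, each written as a word of length $34$. Our aim is to prove the same theorem, in the
same coordinates, using only linear algebra of Laurent polynomials. No result from the literature is used in the
proof.

\subsection{Moduli spaces of $q$-connections}

Fix $u,q\in\CC^\times$, where $q$ is not a root of unity, and put $\sigma(z)=z+u^2/(qz)$ and $S(s)=\diag(1,s)$.
Let $\lambda=(z_1,\dots,z_6,d_1,d_2)$ consist of nonzero numbers with $qd_1d_2=z_1z_3z_5/(z_2z_4z_6)$, and let
\[
P(z)=\prod_{i=1,3,5}(z-z_i)\prod_{i=2,4,6}(z-u^2/z_i),\qquad Q(z)=u^{-6}z^6P(u^2/z).
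\]

\begin{definition}\label{def:type}
A \emph{connection of type $\lambda$} is a matrix
\[
A(z)=\frac1{P(z)}\begin{bmatrix}b_{11}(z)&b_{12}(z)/z\\ b_{21}(z)&b_{22}(z)\end{bmatrix},\qquad b_{21}(0)=0,
\]
where $b_{11},b_{12},b_{21},b_{22}$ are polynomials of degrees at most $6,8,5,6$, such that
\[
\det A=Q/P,\qquad A(u^2/z)=A(z)^{-1},\qquad A(\pm u)=I,
\]
and $A_\infty=\lim_{z\to\infty}S(\sigma(z/q))A(z)S(\sigma(z))^{-1}$ has eigenvalues $d_1,d_2$.
\end{definition}

An invertible rational matrix $R(s)$ defines the \emph{modification}
$R\cdot A=R(\sigma(z/q))A(z)R(\sigma(z))^{-1}$. It is a \emph{gauge transformation} if $R$ is upper triangular
with constant diagonal and $r_{12}$ is a polynomial of degree at most one. The moduli space $M_\lambda$ is the
quotient of the affine variety of connections of type $\lambda$ by gauge transformations, with the quotient topology
and the sheaf of invariant regular functions. The parameters are generic in the following sense.

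\begin{assumption}\label{as:gen}
Let $(a_1,\dots,a_6)=(u/z_1,z_2/u,u/z_3,z_4/u,u/z_5,z_6/u)$. The twelve numbers $a_i^{\pm1}$ are distinct modulo
$q^{\ZZ}$, $d_1/d_2\notin q^{\ZZ}$, and $d_j\prod_{i\in J}a_i\notin\pm q^{\ZZ}$ for $j=1,2$ and all
$J\subset\{1,\dots,6\}$.
\end{assumption}

We now recall the coordinates of \cite{DK}. Let $t$ and $u^2/t$ be the zeros of $b_{21}(z)/(z(z^2-u^2))$ and let
$p=A_{11}(t)$. The invariant spectral coordinates are $x=t+u^2/t$ and $y=(pt-u)/(pu-t)$. Write
\[
X_0=1+y,\qquad X_+=x-u(y-1),\qquad X_-=xy+u(y-1),
\]
and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $z_2,z_4,z_6$. The Painlev\'e
coordinates are
\begin{equation}\label{eq:fg}
f=\frac{\sigma_3X_--u^2(x-\sigma_1)X_++u^2(u^2-\sigma_2)X_0}
{(\sigma_3x-u^2\sigma_2)X_--u^4X_++u^2(u^2\sigma_1-\sigma_3)X_0},\qquad
g=\frac{z_6X_--u^2X_0}{z_6X_0-X_+}.
\end{equation}

\begin{theorem}[Dzhamay--Knizel]\label{thm:main}
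Let $\lambda$ satisfy Assumption~\ref{as:gen} and let
$\bar\lambda=(z_1,qz_2,z_3,qz_4,z_5,z_6,d_1/q,d_2/q)$.
\begin{enumerate}[(i)]
\item Every connection of type $\lambda$ has a modification of type $\bar\lambda$, unique up to gauge
transformations. The resulting map $M_\lambda\to M_{\bar\lambda}$ is a regular morphism.
\item The coordinates $f,g$ extend to regular maps $M_\lambda\to\PP^1$. The coordinates $\bar f,\bar g$ of the
modified connection satisfy the $q$-P$\left(E_7^{(1)}/A_1^{(1)}\right)$ equation
\begin{align}
\frac{(fg-\kappa)(\bar fg-\kappa/q)}{(fg-1)(\bar fg-1)}
&=\frac{\prod_{i=5}^8(g-\nu_i/\kappa_2)}{\prod_{i=1}^4(g-1/\nu_i)},\label{eq:P1}\\
\frac{(\bar f\bar g-\kappa/q^2)(\bar fg-\kappa/q)}{(\bar f\bar g-1)(\bar fg-1)}
&=\frac{\prod_{i=5}^8(\bar f-\kappa_1/(q\nu_i))}{\prod_{i=1}^4(\bar f-\nu_i)},\label{eq:P2}
\end{align}
where $\kappa=\kappa_1/\kappa_2$ and
\[
(\nu_1,\dots,\nu_8)=\Big(\frac1{z_6},\frac1{z_1},\frac1{z_3},\frac1{z_5},\frac{uz_4}{z_2},u,
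\frac{d_1z_4z_6}{u},\frac{d_2z_4z_6}{u}\Big),\qquad \kappa_1=\frac u{z_2},\qquad\kappa_2=\frac{z_4}u.
\]
With denominators cleared, both equations hold at every point of $M_\lambda$.
\end{enumerate}
\end{theorem}

The shift $\lambda\mapsto\bar\lambda$ and its inverse preserve Assumption~\ref{as:gen}. The shift fixes the $\nu_i$
and sends $(\kappa_1,\kappa_2)$ to $(\kappa_1/q,q\kappa_2)$. Thus \eqref{eq:P2}, written for the preceding step, is
the relation between $f$, $g$ and $\underline g$ stated in \cite{DK}.

\begin{remark}
Formulas \eqref{eq:fg} are those of \cite[Section~3.2]{DK}, regrouped, with one misprint corrected. In the arXiv
version the denominator of $g$ ends in $-u(1+y)$ instead of $-u(1-y)$. The correction is forced by the requirement,
made there, that this denominator vanish at the base point $(x,y)=(-2u,-1)$.
\end{remark}

\begin{remark}
The other conditions in Definition~\ref{def:type} imply that each of $A(u)$, $A(-u)$ is $\pm I$. In \cite{DK} the
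first sign is fixed explicitly, and the second through the base point $(-2u,-1)$. The other choices of signs reduce
to this one. Multiplying $A$ by $-1$ changes both signs and replaces $d_j$ by $-d_j$. Multiplying it by
$(u^2-z_6z)/(u(z-z_6))$ changes only the second sign and replaces $(z_6,d_j)$ by $(u^2/z_6,-z_6d_j/u)$. Both
operations commute with modifications.
\end{remark}

\subsection{The method and earlier work}

We study the row vectors $v$ with $v(u^2/z)A(z)=v(z)$. Two such rows, $\xi$ and $\eta$, are singled out by
vanishing conditions, and $g$ and $f$ are read off from the one remaining zero of their first entries. The
modification turns $\xi$ into $\bar\eta$. As a result, $f$, $g$ and $\bar f$ appear in three entries of a single
$2\times2$ matrix whose determinant is known, and so do $g$, $\bar f$ and $\bar g$. Making one entry vanish gives
the equations.

Several ingredients are borrowed. A matrix $W$ of invariant rows gives a factorization $A(z)=W(u^2/z)^{-1}W(z)$.
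Such factorizations are basic in the work of Rains \cite{R} and of Ormerod and Rains \cite{OR}, and
$q$-P$\left(A_1^{(1)}\right)$ occurs among the specializations of the discrete Garnier systems of \cite{OR}. The
construction of the modification, and its uniqueness, follow the standard pattern of \cite{B,AB}. Evaluating a
determinant at a zero of one entry goes back at least to Jimbo and Sakai \cite{JS}. The closest precedent for our
last step is the argument of Noumi, Tsujimoto and Yamada \cite[Section~4]{NTY}, who eliminate an unknown constant
between two evaluations of scalar contiguity relations; see \cite{Y,N} for the $q$-difference case. What we add is
the description of the coordinates \eqref{eq:fg} by the rows $\xi,\eta$, and the resulting derivation, which is valid
on the whole moduli space.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:rows} and~\ref{sec:dyn}. Section~\ref{sec:surface} is not
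needed for that proof. It recovers, from the same determinant identities, the identification in \cite{DK} of
$M_\lambda$ with an open part of a Sakai surface. We do not revisit the application to gap probabilities.

\section{Invariant Rows and the Painlev\'e Coordinates}\label{sec:rows}

\subsection{The Connection Matrix}

Dividing $z$, $z_i$, $t$, $x$ and $g$ by $u$ and multiplying $f$ by $u$ preserves \eqref{eq:fg}--\eqref{eq:P2} and
reduces everything to the case $u=1$, which we assume from now on. Then $a_i=z_i$ for even $i$, and
$\kappa=1/(z_2z_4)$. We write $h^*(z)=h(1/z)$, so that $\sigma^*=\sigma(z/q)$, and we let $L_n$ be the span of
$z^{-n},\dots,z^n$. Put
\[
w=z+\frac1z,\quad \phi=1-\frac{z_6}z,\quad D=z^{-3}\prod_{i=1}^6(z-a_i),\quad E=(z-z_2)(z-z_4),\quad
\Pi=\prod_{i=1}^4(z-\nu_i).
\]
A rational matrix $A$ has type $\lambda$ if and only if
\begin{enumerate}[({A}1)]
\item $B=D^*A$ is a Laurent polynomial and $\det A=D/D^*$;
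\item $A^*A=I$ and $A(\pm1)=I$;
\item the limit $A_\infty$ exists and has eigenvalues $d_1,d_2$.
\end{enumerate}
Indeed, (A1) and (A2) give $B^*=\adj B$. Together with (A3) this gives $B_{11},B_{22}\in L_3$, $B_{12}\in L_4$ and
$B_{21}\in L_2$, which are the degree bounds of Definition~\ref{def:type}.

Since $\det B=DD^*$ has a simple zero at $a_i$, the kernel of $B(a_i)$ is spanned by one vector $k_i$. The columns of
$B(1/a_i)=\adj B(a_i)$ are multiples of $k_i$.

\begin{lemma}\label{lem:irr}
The entry $B_{21}$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise $B_{11}B_{11}^*=DD^*$, so $B_{11}\in L_3$ has one zero in each pair $a_i^{\pm1}$. As $A_{11}(1)=1$, we get
$A_{11}=\prod_{i\in J}(z-a_i)/(1-a_iz)$ for some $J$. Then the triangular matrix $A_\infty$ has the eigenvalue
$\pm\prod_{i\in J}a_i^{-1}$, contrary to Assumption~\ref{as:gen}.
\end{proof}

\subsection{Invariant Rows}

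\begin{definition}
A row $v=(v_1,v_2)$ has \emph{level} $n$ if $v_1\in L_n$ and $v_2\in L_{n+1}$. It is \emph{invariant} if $v^*A=v$.
The space of invariant rows of level $n$ is denoted by $\V_n$.
\end{definition}

A row $v\in\V_n$ satisfies $v(a_i)k_i=0$, so vanishing at $a_i$ imposes at most one linear condition on it. Also,
$v_1=0$ forces $v_2^*B_{21}=0$, and hence $v=0$ by Lemma~\ref{lem:irr}.

\begin{lemma}\label{lem:rows}
Let $m,n\geq1$.
\begin{enumerate}[(i)]
\item We have $\dim\V_n\geq2n$.
\item If $W$ has rows $v\in\V_m$ and $v'\in\V_n$, then $\det W=D\,h(w)$, where $h$ is a polynomial of degree at most
$m+n-2$. If both rows vanish at $a_i$, then $h$ vanishes at $w(a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rows of level $n$ with $v(a_i)k_i=0$ for all $i$ form a space $\mathcal N$ of dimension at least
$(4n+4)-6$. For $v\in\mathcal N$ the row $v^*B$ vanishes at every $1/a_i$. Hence $v^*A=v^*B/D^*$ has level $n$, and
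it lies in $\mathcal N$ because $B(a_i)k_i=0$. So $v\mapsto v^*A$ is an involution of $\mathcal N$, with fixed space
$\V_n$. If $v^*A=-v$, then $v(\pm1)=0$ by (A2), so $v\in(z-1/z)\V_{n-1}$. Therefore
\[
\dim\V_n+\dim\V_{n-1}\geq4n-2.
\]
The inclusion $\V_{n-1}\subset\V_n$ is strict, since otherwise multiplication by $w$ would preserve a nonzero
finite-dimensional space of rows. This gives $\dim\V_n\geq 2n$.

(ii) Both rows annihilate $k_i$ at $a_i$, so $\det W\in L_{m+n+1}$ is divisible by $D$. The quotient lies in
$L_{m+n-2}$, and it is fixed by $*$ because $W^*A=W$. Hence it is a polynomial in $w$ of degree at most $m+n-2$.
If both rows vanish at $a_i$, then $\det W$ has a double zero there, while the zero of $D$ is simple.
\end{proof}

\begin{proposition}\label{prop:xieta}
Up to constant factors, there is exactly one nonzero row $\xi\in\V_1$ vanishing at $z_6$, and exactly one nonzero row
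$\eta\in\V_2$ vanishing at $z_2,z_4,z_6$. Their first entries have the form
\begin{equation}\label{eq:xieta}
\xi_1=\phi\cdot(gz-1),\qquad \eta_1=\phi z^{-1}E\cdot(z-f),
\end{equation}
and this defines regular maps $f,g\colon M_\lambda\to\PP^1$.
\end{proposition}

Here and below $gz-1$ and $z-f$ stand for nonzero linear polynomials up to a factor. If $g=\infty$ or $f=\infty$,
they are read in homogeneous coordinates, as $z$ and $1$ respectively.

\begin{proof}
For $n=1,2$ we impose $2n-1$ conditions on $\V_n$, so the rows exist by Lemma~\ref{lem:rows}(i). Their first entries
are nonzero and have the form \eqref{eq:xieta} by degree. Let $v,v'$ be two nonzero solutions of the same conditions.
The polynomial $h$ of Lemma~\ref{lem:rows}(ii) has degree at most $2n-2$ and has $2n-1$ distinct zeros, so it is
zero. Thus $v'=rv$, and $r^*=r$ by invariance. But $r=v_1'/v_1$ is a ratio of linear polynomials, so it is constant.

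Each row spans the kernel of a linear system of constant rank whose coefficients are regular in $A$. Locally it can
therefore be chosen to depend regularly on $A$. A gauge transformation replaces $v$ by $vR(\sigma)^{-1}$, which only
rescales $v_1$.
\end{proof}

\subsection{Matching with the Spectral Coordinates}

\begin{proposition}\label{prop:match}
The maps $f,g$ of Proposition~\ref{prop:xieta} agree with \eqref{eq:fg} wherever the latter is defined.
\end{proposition}

\begin{proof}
At $z=t$ the first component of $v^*A=v$ reads $p\,v_1(1/t)=v_1(t)$. So $\xi_1$ and $\eta_1$ are annihilated by the
functional
\[
\Lambda(h)=\frac{t+1}{p-t}\,\bigl(p\,h(1/t)-h(t)\bigr).
\]
Substituting $y=(pt-1)/(p-t)$ gives $\Lambda(1)=X_0$ and $\Lambda(z)=X_+$. Since $\Lambda(wh)=x\Lambda(h)$, we also
get $\Lambda(z^{-1})=X_-$ and $\Lambda(z^{\pm2})=xX_\pm-X_0$. Now \eqref{eq:xieta} gives
\[
g=\frac{\Lambda(1-z_6z^{-1})}{\Lambda(z-z_6)},\qquad
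f=\frac{\Lambda(z^2-\sigma_1z+\sigma_2-\sigma_3z^{-1})}{\Lambda(z-\sigma_1+\sigma_2z^{-1}-\sigma_3z^{-2})},
\]
which is \eqref{eq:fg}.
\end{proof}

\section{The Isomonodromic Dynamics and the Discrete Painlev\'e Equation}\label{sec:dyn}

A bar marks the objects attached to $\bar\lambda$ and to the modified connection. In particular,
$\bar E=(z-qz_2)(z-qz_4)$, $\bar D=D\bar E/E$ and $\bar\phi=\phi$.

\subsection{The Modification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Existence.} The vectors $k_2,k_4$ are not both multiples of $(1,0)^t$. Otherwise $B_{21}=-B_{21}^*\in L_2$
would vanish at the six points $\pm1,z_2^{\pm1},z_4^{\pm1}$, contrary to Lemma~\ref{lem:irr}. The two indices play
the same role, so suppose that $k_2$ is not such a multiple. Put $s_i=\sigma(z_i)$ and note that $s_2\neq s_4$.
Choose a constant unipotent upper triangular matrix $N$ with $Nk_2\in\CC\,(0,1)^t$, and a constant invertible matrix
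$C$ with $C\diag(1,s_4-s_2)Nk_4\in\CC\,(1,0)^t$. Let
\begin{equation}\label{eq:R}
R(s)=\diag(s-s_4,1)\;C\;\diag(1,s-s_2)\;N,\qquad \bar A=R\cdot A.
\end{equation}
The entries $r_{11},r_{12},r_{21},r_{22}$ have degrees at most $1,2,0,1$. For $i=2,4$ the kernel of $R(s_i)$ is
spanned by $k_i$, so the columns of $\adj R(s_i)$ are multiples of $k_i$. Up to a nonzero constant,
$\det R(\sigma)$ equals $E\bar E^*$.

We check (A1)--(A3) for $\bar\lambda$. In the expression
\[
\bar A=\frac{R(\sigma^*)\,B\,\adj R(\sigma)}{D^*\det R(\sigma)}
\]
the denominator has simple zeros. For $i=2,4$ the numerator vanishes at $z_i$, because $B(z_i)\adj R(s_i)=0$, and
at $1/z_i$, because $R(s_i)B(1/z_i)=0$. Hence $\bar D^*\bar A$ is a Laurent polynomial. Moreover,
$\det\bar A=(D/D^*)\,E^*\bar E/(E\bar E^*)=\bar D/\bar D^*$. This is (A1). Condition (A2) holds because
$\sigma=\sigma^*$ and $\det R(\sigma)\neq0$ at $z=\pm1$. Finally, $s^{-1}S(s)R(s)S(s)^{-1}\to C$ as $s\to\infty$, so
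$\bar A_\infty=q^{-1}CA_\infty C^{-1}$, which gives (A3).

\emph{Uniqueness.} It suffices to show that if $A$ and $A'=G\cdot A$ have the same generic type, then $G$ is a gauge
transformation. The matrix $F(z)=G(\sigma(z))$ satisfies $F(z/q)=A'(z)F(z)A(z)^{-1}$. So, for $z\in\CC^\times$
different from all $a_i^{\pm1}$, it has a pole at $z$ if and only if it has one at $z/q$. Suppose that $F$ has poles
in an orbit $q^{\ZZ}z_0$, and let $q^mz_0$ and $q^nz_0$ be those with the least and the greatest exponent. Then
$q^mz_0$ and $q^{n+1}z_0$ are two of the points $a_i^{\pm1}$, contrary to Assumption~\ref{as:gen}. Hence $G$ is a
polynomial. Let $s^kG_\infty$ be the leading term of $S(s)G(s)S(s)^{-1}$ at infinity. Then
$q^{-k}G_\infty A_\infty=A'_\infty G_\infty$, so $q^{-k}d_i=d_j$ for some $i,j$, and $k=0$. Thus $SGS^{-1}$ is
bounded at infinity, which says exactly that $G$ is a gauge transformation.

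\emph{Regularity.} By uniqueness, $A\mapsto\bar A$ gives a well-defined map $M_\lambda\to M_{\bar\lambda}$. On a
Zariski neighborhood of any given $A$ we can take for $k_i$ a fixed nonzero column of $\adj B(z_i)$, and then choose
$N$ and $C$ regular in $A$. So the map lifts locally to a regular map between the varieties of connections, and
hence it is a morphism of the quotients.
\end{proof}

\begin{lemma}\label{lem:transfer}
For $R$ as in \eqref{eq:R}, the row $\bar\xi R(\sigma)$ lies in $\V_2$ and vanishes at $z_6$. Up to a nonzero
constant,
\[
\bar\eta=(\bar E/E)\;\xi\,\adj R(\sigma).
\]
\end{lemma}

\begin{proof}
A rational row $v$ is invariant for $\bar A$ if and only if $vR(\sigma)$ is invariant for $A$. Multiplication by
$R(\sigma)$ or by $\adj R(\sigma)$ raises the level by one. This proves the first claim. The row
$\xi\adj R(\sigma)$ vanishes at $z_6$, and it vanishes at $z_2,z_4$ because $\xi(z_i)k_i=0$. So
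$(\bar E/E)\,\xi\adj R(\sigma)$ has level $2$ and vanishes at $qz_2,qz_4,z_6$. It is a nonzero multiple of
$\bar E\bar E^*\,\xi R(\sigma)^{-1}$, and so it is invariant for $\bar A$. Now apply Proposition~\ref{prop:xieta}.
\end{proof}

\subsection{Two Determinant Identities}

Let $\zeta\in\V_2$ vanish at $z_6$, and let $W$ be the matrix with rows $\xi$ and $\zeta$. Let $T(s)$ be an upper
triangular polynomial matrix, possibly singular, with constant diagonal and $\deg T_{12}\leq1$. Multiplication by
$T(\sigma)$ preserves levels, so
\begin{equation}\label{eq:Y}
Y=W\,T(\sigma)=\phi\begin{bmatrix}h_{11}&h_{12}/z\\ h_{21}/z&h_{22}/z^2\end{bmatrix},
\end{equation}
where $h_{11},h_{12},h_{21},h_{22}$ are polynomials of degrees at most $1,3,3,5$. Let $h_{ij}^+$ be their
coefficients in these degrees, and put
\[
H(\mu)=\begin{bmatrix}h_{11}^++\mu h_{11}(0)&h_{12}^++q\mu h_{12}(0)\\
h_{21}^++\mu h_{21}(0)&h_{22}^++q\mu h_{22}(0)\end{bmatrix},\qquad
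\Delta(\mu)=\Big(1-\frac{\mu}{d_1z_6}\Big)\Big(1-\frac{\mu}{d_2z_6}\Big).
\]

\begin{lemma}\label{lem:det}
There is a constant $K$ such that
\begin{align}
h_{11}h_{22}-h_{12}h_{21}&=K\,E\,\Pi,\label{eq:a}\\
\det H(\mu)&=K\,\Delta(\mu).\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rows}(ii), $\det Y=KD\cdot(w-w(z_6))=K\phi^2z^{-2}E\Pi$ for some constant $K$. This is
\eqref{eq:a}. For a row $v$ of level $n$, put
\[
v^\infty=\lim_{z\to\infty}z^{-n}v\,S(\sigma)^{-1},\qquad v^0=\lim_{z\to\infty}z^{-n}v^*S(\sigma^*)^{-1}.
\]
Thus $v^\infty$ lists the top coefficients of $v_1,v_2$, and $v^0$ lists the bottom ones, the second of them
multiplied by $q$. Applying this notation row by row, we have $H(\mu)=Y^\infty-(\mu/z_6)Y^0$. Invariance gives
$W^0A_\infty=W^\infty$. With $T_\infty=\lim_{s\to\infty}S(s)T(s)S(s)^{-1}$ we obtain
\[
H(\mu)=W^\infty\bigl(I-(\mu/z_6)A_\infty^{-1}\bigr)T_\infty .
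\]
Hence $\det H(\mu)=\det H(0)\,\Delta(\mu)$, and $\det H(0)=K$ by the coefficient of $z^6$ in \eqref{eq:a}.
\end{proof}

\subsection{The Evolution Equations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The first assertion is contained in Propositions~\ref{prop:xieta} and~\ref{prop:match}. We apply
Lemma~\ref{lem:det} twice, both times with
\[
T=\begin{bmatrix}1&r_{22}\\0&-r_{21}\end{bmatrix}.
\]
The second column of $T$ is the first column of $\adj R$. By \eqref{eq:xieta} and Lemma~\ref{lem:transfer}, the first
row of \eqref{eq:Y} is given by
\[
h_{11}=gz-1,\qquad h_{12}=c\,E\cdot(z-\bar f),\qquad c\neq0.
\]
Consequently $H_{11}=g-\mu$ and $H_{12}=c\,(1-q\mu\bar f/\kappa)$.

\emph{The first equation.} Take $\zeta=\eta$. Then $h_{21}=E\cdot(z-f)$, $H_{21}=1-\mu f/\kappa$, and $E$ divides
$h_{22}$. Cancel $E$ in \eqref{eq:a}, put $z=1/g$, and multiply by $g^4$. In \eqref{eq:b} put $\mu=g$. In both cases
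the $(1,1)$-entry vanishes, and we get
\begin{align*}
-c\,(1-fg)(1-\bar fg)(1-z_2g)(1-z_4g)&=K\prod_{i=1}^4(1-\nu_ig),\\
-c\,(1-fg/\kappa)(1-q\bar fg/\kappa)&=K\,\Delta(g).
\end{align*}
Multiply each line by the polynomial that follows $K$ in the other line. The right-hand sides then agree, and we
can cancel $c$. The result is \eqref{eq:P1} with denominators cleared, since the numbers $\nu_i/\kappa_2$,
$5\leq i\leq8$, are $1/z_2$, $1/z_4$, $d_1z_6$, $d_2z_6$, and since $qd_1d_2z_6^2\,\nu_1\nu_2\nu_3\nu_4=\kappa$.

\emph{The second equation.} Take $\zeta=\bar\xi R(\sigma)$, and call the new constant $K'$. The $(2,2)$-entry of $Y$
is now $\bar\xi_1\det R(\sigma)$, so
\[
h_{22}=c'E\cdot\Big(z-\frac1{qz_2}\Big)\Big(z-\frac1{qz_4}\Big)(\bar gz-1),\qquad H_{22}=c'(\bar g-\mu/q),\qquad
c'\neq0.
\]
Cancel $E$ in \eqref{eq:a} and put $z=\bar f$. In \eqref{eq:b} put $\mu=\kappa/(q\bar f)$ and multiply by
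$\bar f^2$. This time the $(1,2)$-entry vanishes, and we get
\begin{align*}
c'(\bar fg-1)(\bar f\bar g-1)\Big(\bar f-\frac1{qz_2}\Big)\Big(\bar f-\frac1{qz_4}\Big)
&=K'\prod_{i=1}^4(\bar f-\nu_i),\\
c'\Big(\bar fg-\frac\kappa q\Big)\Big(\bar f\bar g-\frac\kappa{q^2}\Big)
&=K'\Big(\bar f-\frac{\kappa}{qd_1z_6}\Big)\Big(\bar f-\frac{\kappa}{qd_2z_6}\Big).
\end{align*}
The same elimination gives \eqref{eq:P2}, since the numbers $\kappa_1/\nu_i$, $5\leq i\leq8$, are $1/z_4$, $1/z_2$,
$\kappa/(d_1z_6)$, $\kappa/(d_2z_6)$.

We never divided by $K$ or $K'$. If a coordinate or an evaluation point is infinite, we read \eqref{eq:a} and
\eqref{eq:b} as identities of binary forms and evaluate them at the zero of the same linear factor. So the equations
hold at every point of $M_\lambda$.
\end{proof}

\section{The Moduli Space and the $A_1^{(1)}$-Surface}\label{sec:surface}

In this section $T=I$, so that $Y=W$ in \eqref{eq:Y}.

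\subsection{The Normal Form}

\begin{lemma}\label{lem:nf}
If polynomials $h_{ij}$ of degrees at most $1,3,3,5$ satisfy \eqref{eq:a} and \eqref{eq:b} with $K=1$, then
$A=(W^*)^{-1}W$ has type $\lambda$. Every connection of type $\lambda$ arises in this way. Its matrix $W$ is unique
up to rescaling the rows and adding $l(w)\xi$ to the second row, where $\deg l\leq1$.
\end{lemma}

\begin{proof}
We have $D^*A=\adj(W^*)W/(w-w(z_6))$. This is a Laurent polynomial because $\phi\phi^*=-z_6(w-w(z_6))$, and (A1)
follows. Condition (A2) holds because $W(\pm1)$ is invertible. By \eqref{eq:b}, $W^0$ is invertible and
$A_\infty=(W^0)^{-1}W^\infty$ has eigenvalues $d_1,d_2$.

Conversely, given $A$, the first row of $W$ must be a multiple of $\xi$. The rows $\zeta\in\V_2$ vanishing at $z_6$
form a space of dimension at least $3$, on which $K$ is a linear function. If $K=0$, then $\zeta=r\xi$ with
$r=r^*=h_{21}/(zh_{11})$. This function has at most one pole in $\CC^\times$, counted with multiplicity, so by
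symmetry it has none. It has degree at most $3$ in $z$, so it is a polynomial of degree at most $1$ in $w$. Thus the
kernel of $K$ is spanned by $\xi$ and $w\xi$, and a row with $K=1$ exists.
\end{proof}

Therefore $M_\lambda$ is the set of solutions with $K=1$, modulo rescaling of rows and columns and modulo the row
and column operations
\begin{equation}\label{eq:ops}
h_{21}\mapsto h_{21}+z\,l(w)h_{11},\qquad h_{12}\mapsto h_{12}+z\,l(\sigma)h_{11},\qquad\deg l\leq1,
\end{equation}
with the corresponding changes of $h_{22}$. Locally, $W$ can be chosen regular in $A$, since it solves linear
systems of constant rank. Note also that \eqref{eq:a} already makes the constant and the leading coefficients of the
two sides of \eqref{eq:b} agree. So \eqref{eq:b} is just one more equation.

\subsection{The Point Configuration}

\begin{proposition}
The map $(f,g)$ identifies $M_\lambda$ with the blowup of $\PP^1\times\PP^1$ at the eight points
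\[
(\nu_i,1/\nu_i),\quad 1\leq i\leq4,\qquad(\kappa_1/\nu_i,\nu_i/\kappa_2),\quad5\leq i\leq8,
\]
with the proper transforms of the curves $fg=1$ and $fg=\kappa$ removed.
\end{proposition}

\begin{proof}
Call a value of $g$ \emph{special} if it is the second coordinate of one of these points. The special values are the
zeros of $\Pi(1/g)$, $E(1/g)$ and $\Delta(g)$. They are finite, nonzero and distinct by Assumption~\ref{as:gen}.

Suppose first that $g\in\PP^1$ is not special. Then $\zeta=\eta$ has $K\neq0$. Otherwise
$E\cdot(z-f)=z\,l(w)(gz-1)$, and $l$ would vanish at both $w(z_2)$ and $w(z_4)$. So we may take $K=1$,
$h_{11}=gz-1$, $h_{21}=E\cdot(z-f)$ and $h_{22}=EV$, and only the column operations remain. Equation \eqref{eq:a}
becomes
\[
(gz-1)V-(z-f)h_{12}=\Pi.
\]
Here $fg=1$ would give $\Pi(1/g)=0$, and $fg=\kappa$ would make the first column of $H(g)$ vanish and give
$\Delta(g)=0$. Both are excluded. Off these two curves, cubic solutions $(h_{12},V)$ exist and are unique up to
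adding $m(z)\cdot(gz-1,z-f)$ with $\deg m\leq2$. The column operations account for $m$ in the span of $z$ and
$z^2+1/q$. A constant $m$ changes $\det H(\mu)$ by $qm\mu(1-fg/\kappa)$, so exactly one constant gives \eqref{eq:b}.
Thus, over the non-special values of $g$, the map $(f,g)$ is an isomorphism onto the complement of the two curves.

Now let $g$ range over a Zariski neighborhood in $\CC^\times$ of one special value, containing no other. Put
$h_{11}=gz-1$ and
\[
\alpha=h_{12}(1/g),\qquad\beta=H_{12}(g),\qquad\alpha'=h_{21}(1/g),\qquad\beta'=H_{21}(g).
\]
These four numbers are unchanged by \eqref{eq:ops}, and they take arbitrary values already for linear $h_{12}$ and
$h_{21}$. By dimension, they determine $h_{12}$ and $h_{21}$ up to \eqref{eq:ops}. Equation \eqref{eq:a} determines
$h_{22}$. Its solvability and equation \eqref{eq:b} amount to
\[
\alpha\alpha'=-E(1/g)\Pi(1/g),\qquad\beta\beta'=-\Delta(g).
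\]
The remaining rescaling acts by $(c\alpha,c\beta,\alpha'/c,\beta'/c)$. Since $\eta$ is a combination of $\zeta$,
$\xi$ and $w\xi$, for non-special $g$ we have
\[
\theta:=\frac{1/g-f}{1-fg/\kappa}=\frac{\alpha'}{E(1/g)\,\beta'}.
\]
On each line $g=\mathrm{const}$, $\theta$ is a coordinate in which the two curves are $\theta=0$ and
$\theta=\infty$. Normalize $\beta'=1$ near a zero of $\Pi(1/g)$ or of $E(1/g)$, and $\alpha'=1$ near a zero of
$\Delta(g)$. In these three cases $M_\lambda$ becomes, respectively, the smooth surface
\[
\theta\cdot\alpha=-\Pi(1/g),\qquad\theta^{-1}\cdot\alpha'=E(1/g),\qquad\theta^{-1}\cdot\beta=-E(1/g)\Delta(g),
\]
where both factors on the left are affine coordinates. The relation between $\theta$ and $f$ extends to the special
fiber by continuity. Each of these surfaces is the standard chart of the blowup at the corresponding point, with the
proper transforms of $\theta=0$ and $\theta=\infty$ removed.
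\end{proof}

\begin{remark}
Taking $\zeta=\eta$ in $A=(W^*)^{-1}W$ shows that $B_{21}$ is proportional to $h-h^*$, where
$h=z^{-2}E\cdot(z-f)(z-g)$. Hence
\[
x=\frac{(1-z_2z_4)(f+g)+(z_2+z_4)(1-fg)}{1-z_2z_4fg},
\]
which agrees with the inverse change of variables in \cite[Section~3.2]{DK}. In particular, $x$ is not constant, so
the spectral coordinates are defined on a dense open subset of $M_\lambda$.
\end{remark}

\end{document}
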